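\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}

\begin{document}
\title[Minimal planes outside the horizon]{Minimal planes outside the horizon of an asymptotically flat three-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

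\begin{abstract}
Let $(M,g)$ be an asymptotically flat $3$-manifold, which may contain closed minimal surfaces. We show that if its outermost minimal surface is connected, then every point outside of that surface lies on uncountably many complete properly embedded minimal planes. Without the connectedness assumption, minimal planes cover the end outside of a compact set.
\end{abstract}

\maketitle

\section{Introduction}

Euclidean space is swept out by minimal planes, and one may ask how much of this picture survives when the metric is Euclidean only at infinity. Chodosh--Ketover \cite{CK} found a properly embedded minimal plane through each point of an asymptotically flat $3$-manifold. Mazet--Rosenberg \cite{MR} then showed that one can prescribe three points, or a point and the tangent plane there. Both papers assume that the manifold has no closed minimal surfaces. This excludes every manifold with a black hole, beginning with Schwarzschild space. Our main result allows such surfaces.

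\begin{theorem}\label{main}
Let $(M,g)$ be an asymptotically flat $3$-manifold whose horizon is connected. Then every point outside the horizon lies on uncountably many complete properly embedded minimal planes, each of which stays outside the horizon.
\end{theorem}

We use the weak notion of asymptotic flatness from \cite{CK}, but allow any topology. Thus $M$ is complete and connected, $\partial M$ is compact and minimal (or empty), and $M$ has finitely many ends. Each end has coordinates $\{x\in\R^3:|x|>1\}$ in which $g=\bar g+b$, where $\bar g$ is the Euclidean metric and
\begin{equation}\label{eq:decay}
|b|+|x||\bar Db|+|x|^2|\bar D^2b|=o(1)\qquad\text{as }|x|\to\infty.
\end{equation}
There is no condition on the curvature.

Fix one end. By \cite[Lemma 4.1]{HI}, which rests on \cite{MSY} and needs only the mean convexity of large coordinate spheres, this end lies in an \emph{exterior region} $N$. This is a complete manifold with compact minimal boundary, whose interior is an open subset of $M$, and which has two properties:
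\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} the only closed connected minimal surfaces in $N$ are the components of $\partial N$;
\item\label{E2} $N$ is diffeomorphic to $\R^3$ minus finitely many open balls with disjoint closures.
\end{enumerate}
The \emph{horizon} is $\partial N$, and \emph{outside the horizon} means in $\Int N$. The horizon may be degenerate as a minimal surface, and we assume nothing about what lies behind it. When it is empty, Theorem \ref{main} follows from \cite{MR}.

The region covered in Theorem \ref{main} cannot be enlarged in general. In Section \ref{sec:remarks} we give an example in which no minimal plane meets the horizon or the region behind it. For an arbitrary horizon we prove the following.

\begin{theorem}\label{general}
Let $(M,g)$ be any asymptotically flat $3$-manifold, with exterior region $N$.
\begin{enumerate}[label=(\roman*)]
\item Every point of $N$ outside some compact set lies on a complete properly embedded minimal plane contained in $\Int N$.
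\item If $\partial N\neq\emptyset$, then for every $\eps>0$ there is a complete properly embedded minimal plane in $\Int N$ whose distance to $\partial N$ is exactly $\eps$.
\end{enumerate}
\end{theorem}

Chodosh--Ketover conjectured \cite[Section 1]{CK} that an asymptotically flat $3$-manifold with minimal boundary contains an unbounded minimal surface with possibly empty free boundary. Theorem \ref{general} confirms this, with empty boundary. The earlier constructions we know of in the presence of a horizon concern the exact Schwarzschild metric. Montezuma \cite{Montezuma} computed the index of its totally geodesic annuli, Barbosa--Moya \cite{BM} found other rotationally symmetric free boundary examples, and Choe--Lee--Yeon \cite{CLY} constructed complete minimal surfaces in the doubled space. In the opposite direction, positive scalar curvature rules out unbounded stable minimal surfaces \cite{CCE}, so one cannot expect to find our planes by minimization.

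The proofs in \cite{CK,MR} use the degree theory of Tomi--Tromba \cite{TT} and White \cite{White:space,White:degree} for embedded minimal disks. A closed minimal surface destroys the compactness on which that theory depends: there are then minimal disks with controlled boundary and arbitrarily large area \cite[Section 4]{White:iso}. One can restore compactness by changing the metric near the horizon and behind it. However, a disk through a given point $p$ may then enter the altered region, however close to the horizon the change is made. The main task is to find a disk through $p$ which keeps a definite distance from the horizon.

Our area estimate uses little of the Euclidean structure at infinity. As a result, we also obtain a minimal plane through each point when the end is asymptotic to a cone over an \emph{arbitrary} metric on $\bS^2$ (Theorem \ref{conical}). In \cite[Section 5]{CK} the link of the cone is round and there is no horizon.

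It is natural to expect that Theorem \ref{main} also holds for a disconnected horizon. We have not proved this; the obstacle is described at the end of Section \ref{sec:remarks}.

\subsection{On the proof of Theorem \ref{main}}
We remove a thin collar of the horizon and glue in a ball, in such a way that the new manifold has no closed minimal surfaces. Following \cite{MR}, degree theory gives a compact three-dimensional family of minimal disks whose boundaries are nearly round circles on a large sphere $\partial B_R$.

Consider the disks in this family which lie at distance at least $\eps$ from the horizon and have it on a specified side. These are minimal for the original metric. Roughly speaking, this subfamily has two boundary pieces: the tiny disks near $\partial B_R$, and the disks at distance exactly $\eps$. Now choose a point on each disk, continuously. Over the first piece, the chosen point wraps once around $p$. Suppose that over the second piece it can be kept in a ball $U$ which contains the horizon but not $p$. There it does not wrap around $p$, so on some disk the chosen point is $p$.

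To make this choice we show that, for small $\eps$, all the points of a disk $D$ closest to the horizon lie in a single component of $D\cap U$, and that this component is contractible. Two different components would be separated by a stable disk. But a stable surface which comes too close to a minimal sphere from one side has to close up. The resulting $\eps$ depends only on $U$, so we can let $R\to\infty$.

\subsection{Organization of the paper}
Section \ref{sec:area} contains the compactness theory for disks in large balls. In Section \ref{sec:horizon} we study minimal surfaces near the horizon. Section \ref{sec:degree} contains the topological argument, and Theorems \ref{main} and \ref{general} are proved in Section \ref{sec:proof}. Section \ref{sec:remarks} treats conical ends, the example, and disconnected horizons.

\section{Area and curvature bounds}\label{sec:area}

Write $r=|x|$ and $B_a=\{r<a\}$. An end is \emph{asymptotically conical} if $g=dr^2+r^2h+b$, where $h$ is a smooth metric on $\bS^2$ and \eqref{eq:decay} holds with respect to the cone metric $dr^2+r^2h$. The asymptotically flat case is that of the unit round metric $h$. On such an end
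\[
D^2(r^2/2)=g+o(1),\qquad |\nabla r|=1+o(1).
\]
Fix $r_*$ so that $r^2$ is strictly convex on $\{r\geq r_*\}$. By the maximum principle, a compact minimal surface $\Gamma$ satisfies
\begin{equation}\label{eq:convex}
\partial\Gamma\subset\overline{B}_a,\quad a\geq r_*\qquad\Longrightarrow\qquad\Gamma\subset\overline{B}_a.
\end{equation}

We call a metric on $\R^3$ \emph{horizon-free} if it is asymptotically conical and has no closed embedded minimal surfaces. Throughout this section $g$ is horizon-free. The following theorem of White \cite[Theorem 2.1]{White:iso} then applies to $\overline{B}_a$ for every $a\geq r_*$.

\begin{theorem}[Isoperimetric inequality]\label{iso}
Let $\Omega$ be a compact connected Riemannian $3$-manifold with nonempty strictly mean convex boundary and no closed embedded minimal surfaces. There is a constant $C$ so that $\area(\Gamma)\leq C\length(\partial\Gamma)$ for every compact minimal surface $\Gamma\subset\Omega$.
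\end{theorem}

Fix a number $L$ greater than the supremum of the $h$-lengths of the round circles in $\bS^2$. In the asymptotically flat case we take $L=3\pi$.

\begin{definition}
An \emph{admissible disk of radius $R$} is an embedded minimal disk $D\subset\overline{B}_R$ with $\partial D=D\cap\partial B_R$ and $\length(\partial D)\leq LR$.
\end{definition}

To bound the area of admissible disks we follow the rescaling scheme of \cite[Section 2]{CK}. The density gap used there is replaced by the next lemma.

\begin{lemma}\label{nets}
The set $\cL$ of masses of stationary integral $1$-varifolds in $(\bS^2,h)$ has Lebesgue measure zero.
\end{lemma}

\begin{proof}
By Allard--Almgren \cite{AA}, such a varifold is a finite union of geodesic segments with integer multiplicities. Subdivide them so that each is shorter than the injectivity radius. The mass is then a critical value of a function $\sum m_{jk}\dist_h(x_j,x_k)$ with integer weights $m_{jk}\geq0$, on an open subset of $(\bS^2)^n$ where this function is smooth. There are countably many such functions, and Sard's theorem applies to each.
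\end{proof}

\begin{proposition}[Area bound]\label{area}
For every $\Theta>L/2$ there is $r_1$ so that every admissible disk $D$ of radius $R$ satisfies $\area(D\cap B_r)\leq\Theta r^2$ for $r_1\leq r\leq R$.
\end{proposition}

\begin{proof}
Choose $\theta\in(L/2,\Theta)$ with $2\theta\notin\cL$, and then $\eta\in(0,\frac14)$ with $c:=\frac{1+\eta}{2-\eta}L<\theta$. Take $r_0\geq r_*$ so that on $\{r\geq r_0\}$ we have $|\nabla r|\leq1+\eta$ and $\Div_P(r\nabla r)\geq2-\eta$ for every tangent $2$-plane $P$. Set $\cA(r)=\area(D\cap(B_r\setminus\overline{B}_{r_0}))$.

Apply the first variation formula to $r\nabla r$. The inner boundary term has a favorable sign, so
\[
(2-\eta)\cA(r)\leq r\int_{D\cap\partial B_r}|\nabla^Dr|
\]
for $r=R$ and for almost every $r\in(r_0,R)$. By the co-area formula the integral is at most $(1+\eta)^2\cA'(r)$ for almost every $r$. Since $(1+\eta)^2\leq2-\eta$, we conclude that
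\begin{equation}\label{eq:crude}
\cA(R)\leq cR^2\qquad\text{and}\qquad\cA(r)/r\text{ is nondecreasing}.
\end{equation}

We claim that there is $r_2>r_0$, independent of $D$ and $R$, with $\cA(r)\leq\theta r^2$ for $r_2\leq r\leq R$. If not, there are admissible disks $D_i$ of radius $R_i$ for which
\[
s_i:=\sup\{r\leq R_i:\cA_i(r)\geq\theta r^2\}\to\infty.
\]
Then $\cA_i(s_i)\geq\theta s_i^2$, and $\cA_i(r)<\theta r^2$ for $s_i<r\leq R_i$. As $\theta s_i^2\leq cR_i^2$, we may assume that $R_i/s_i\to\Lambda\in(1,\infty]$. By Allard's compactness theorem \cite{Simon}, a subsequence of $s_i^{-1}D_i$ converges to a stationary integral varifold $\cV$ in the region $\{0<r<\Lambda\}$ of the cone. Put $\mu(t)=\|\cV\|(\{0<r<t\})$, so that $\mu(t)\leq\theta t^2$ for $1<t<\Lambda$. By \eqref{eq:crude} no area is lost at the vertex, so $\|\cV\|(\{0<r\leq1\})\geq\theta$.

On the cone $D^2(r^2/2)$ is exactly the metric, and cutting off $r\nabla r$ at distance $\tau$ from the vertex makes an error $O(\mu(2\tau))\to0$. Hence the usual monotonicity identity holds:
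\[
\frac{\mu(t)}{t^2}-\frac{\mu(s)}{s^2}=\int_{\{s\leq r<t\}}\frac{|\nabla^\perp r|^2}{r^2}\,d\|\cV\|,\qquad0<s<t<\Lambda.
\]
It forces $\mu(t)=\theta t^2$ for $1<t<\Lambda$, and $\nabla^\perp r=0$ almost everywhere in this annulus. Thus $\cV$ agrees there with the cone over a stationary integral $1$-varifold of mass $2\theta$. This contradicts $2\theta\notin\cL$ and proves the claim.

If $R\geq2r_2$, the co-area formula gives a regular radius $a\in(r_2,2r_2)$ with $\length(D\cap\partial B_a)\leq8\theta r_2$. Theorem \ref{iso} bounds $\area(D\cap B_a)$ by a constant $C$ independent of $D$. Hence $\area(D\cap B_r)\leq C+\theta r^2$ for $r_2\leq r\leq R$, and we take $r_1\geq2r_2$ large.
\end{proof}

\begin{proposition}[Compactness]\label{compactness}
Let $D_i$ be admissible disks of radius $R_i\to\infty$. A subsequence converges smoothly on compact sets, with finite multiplicity, to a properly embedded minimal surface $P$, which may be empty. Every component of $P$ is a plane.
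\end{proposition}

\begin{proof}
We use the following observation twice. Suppose that embedded surfaces $S_i$ converge smoothly, with finite multiplicity, to a properly embedded surface in $\R^3$, and let $S$ be a component of the limit. Then $S$ is two-sided and the sheets over it are ordered. So each Jordan curve $\gamma\subset S$ is a limit of Jordan curves $\gamma_i\subset S_i$. If the $\gamma_i$ bound disks in $S_i$ which stay in a fixed compact set, then projecting these disks to $S$ shows that $\gamma$ is null-homotopic.

By Proposition \ref{area}, the areas of the $D_i$ are locally bounded. Suppose that their curvatures are not. Point selection gives a bounded sequence $y_i\in D_i$ and numbers $\lambda_i\to\infty$ such that the dilations of $D_i$ by $\lambda_i$ about $y_i$ converge smoothly to a properly embedded minimal surface in Euclidean space with a non-flat component $S$. By the monotonicity formula, the multiplicity is finite and $S$ has quadratic area growth.

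A Jordan curve in $S$ comes from Jordan curves $\gamma_i\subset D_i$ of length $O(\lambda_i^{-1})$, within distance $C\lambda_i^{-1}$ of $y_i$. The disks $\Delta_i\subset D_i$ which they bound lie in a fixed ball, by \eqref{eq:convex}. By Theorem \ref{iso}, $\area(\Delta_i)\to0$, so by monotonicity $\Delta_i$ lies within distance $o(1)$ of $y_i$. The squared distance from $y_i$ is then subharmonic on $\Delta_i$, and so $\Delta_i$ lies within distance $C\lambda_i^{-1}$ of $y_i$. By the observation, $S$ is simply connected. But a simply connected properly embedded minimal surface in Euclidean space with quadratic area growth is flat \cite{SS}. This is a contradiction.

Thus a subsequence converges smoothly to a properly embedded minimal surface $P$. By \eqref{eq:convex} and the observation, each component of $P$ is simply connected. None is compact, since $g$ is horizon-free.
\end{proof}

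\begin{lemma}\label{connected}
Suppose that $g$ is asymptotically flat, and let $Q$ be compact. There is $\rho>r_*$ with $Q\subset B_\rho$ so that, for every admissible disk $D$ of radius $R>\rho$, the set $D\cap Q$ lies in a single component of $D\cap B_\rho$. In particular, the limit in Proposition \ref{compactness} is connected.
\end{lemma}

\begin{proof}
Otherwise there are $\rho_i\to\infty$ and admissible disks $D_i$ such that two components $\Gamma_i,\Gamma_i'$ of $D_i\cap B_{\rho_i}$ meet $Q$. Apply Proposition \ref{area} with $\Theta=7\pi/4$. After passing to a subsequence, $\rho_i^{-1}\Gamma_i$ and $\rho_i^{-1}\Gamma_i'$ converge to stationary integral varifolds in the Euclidean $B_1\setminus\{0\}$. Their total mass in $B_t$ is at most $\Theta t^2$ for $t\leq1$, so a cutoff argument shows that both are stationary in $B_1$.

Both $\Gamma_i$ and $\Gamma_i'$ run from $Q$ to $\partial B_{\rho_i}$. By the monotonicity formula, the support of each limit meets every sphere $\partial B_t$ with $0<t<1$, and hence contains the origin. So each limit has mass at least $\pi$, which is impossible as $\Theta<2\pi$.

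For the last statement, take $Q$ to contain two given points of the limit in its interior. Nearby points of $D_i$ are joined by paths in $D_i\cap B_\rho$, so the two points lie in the same component of the limit.
\end{proof}

\section{Minimal surfaces near the horizon}\label{sec:horizon}

In this section $(N,g)$ has an asymptotically conical end and nonempty minimal boundary, and satisfies \ref{E1} and \ref{E2}. We write $N=\R^3\setminus\Int K$, where $K$ is a finite union of disjoint smooth closed balls and the coordinates agree with the given ones near infinity. Extend $g$ smoothly over $K$ in any way, and set $d=\dist_g(\cdot,K)$.

We first construct good neighborhoods of $K$. As in \cite{White:iso}, the tool is mean curvature flow.

\begin{lemma}\label{collar}
There are compact smooth domains $K_t$, $t\geq0$, which decrease to $K$ and have the following properties.
\begin{enumerate}[label=(\alph*)]
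\item The surfaces $\partial K_t$ are strictly mean convex and foliate $K_0\setminus K$. Each component of $K_t$ is a closed ball containing exactly one component of $K$.
\item\label{hull} If $\Gamma\subset\R^3$ is compact and $\Gamma\setminus K_t$ is a smooth embedded minimal surface without boundary, then $\Gamma\subset K_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{weak set flow} is a closed family of sets that stays disjoint from every smooth closed mean curvature flow from which it is disjoint at some earlier time. The level set flow of a set is the largest weak set flow starting from it \cite{Ilmanen}. Let $F_s$ be the level set flow of $F_0=\overline{B}_a$, where $a\geq r_*$ and $K\subset B_a$. Since $\partial K$ is minimal, $K$ is a static weak set flow, and so $K\subset F_s$.

We use the following results of White \cite[Sections 3 and 11]{White:size} on mean convex flows in $3$-manifolds. The sets $F_s$ are strictly decreasing, in the sense that $F_{s'}\subset\Int F_s$ for $s'>s$. The boundary of $F_\infty=\bigcap_sF_s$ is a smooth closed embedded minimal surface. After some time the flow is smooth, and $\partial F_s$ converges smoothly to $\partial F_\infty$, with a single sheet along each component of $F_\infty$ that has interior points.

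As $K\subset F_\infty$, the surface $\partial F_\infty$ lies in $N$, and hence in $\partial K$ by \ref{E1}. Since $\Int N$ is connected and unbounded, $F_\infty=K$. Put $K_t=F_{T+t}$ with $T$ large. Then (a) holds, the mean curvature being positive by the strong maximum principle.

Let $\Gamma$ be as in (b). Then $\Gamma\subset F_0$, since $r^2$ is strictly convex outside $B_a$. For $0\leq s\leq T+t$, a smooth flow which avoids $F_s$ also avoids $K_t$. By the strong maximum principle it cannot make first contact with $\Gamma$ at a point outside $K_t$. Thus $F_s\cup\Gamma$ is a weak set flow on this time interval, and it starts from $F_0$. By maximality, $\Gamma\subset F_{T+t}=K_t$.
\end{proof}

\begin{lemma}\label{fill}
For each $t\geq0$ there is a horizon-free metric $g_t$ on $\R^3$ which equals $g$ outside $K_t$.
\end{lemma}

\begin{proof}
Identify a component of $K_t$ with the closed unit ball, with radial coordinate $\sigma$. Do this so that, near $\sigma=1$, the spheres are leaves of the foliation and the radial lines are $g$-orthogonal to them. There $g=\varphi^2d\sigma^2+wk_\sigma$, where $\varphi$ and $w$ are positive functions and the $k_\sigma$ are metrics on $\bS^2$ with the round area form. The spheres have mean curvature $\varphi^{-1}\partial_\sigma\log w>0$.

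Extend $\varphi$, $w$ and $k_\sigma$ from a neighborhood of $\sigma=1$ to $0<\sigma\leq1$, keeping $\partial_\sigma w>0$, so that near $\sigma=0$ we have $\varphi=1$, $w=\sigma^2$ and $k_\sigma$ round. (To extend $k_\sigma$, take convex combinations and renormalize the area form.) Doing this in each component defines $g_t$.

A closed embedded $g_t$-minimal surface lies in $K_t$, by Lemma \ref{collar}\ref{hull}. At a maximum of $\sigma$ it would touch a strictly mean convex sphere from the inside, which is impossible.
\end{proof}

\begin{lemma}\label{stable}
For each $t\geq0$ there is $\eps_t>0$ with the following property. If $S\subset\Int N$ is a compact embedded stable minimal disk with $\partial S\cap K_t=\emptyset$, then $d\geq\eps_t$ on $S$.
\end{lemma}

\begin{proof}
The constants below do not depend on $S$. By Schoen's estimate \cite{Schoen}, the curvature of $S$ is bounded in $K_{t+1}$. Let $\Sigma$ be a component of $\partial N$ and $\pi$ the nearest point projection to $\Sigma$.

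Because $S$ lies on one side of $\Sigma$, its tangent planes are nearly parallel to $\Sigma$ at points close to $\Sigma$. So there is $\eta>0$ such that, near any point $y\in S$ within distance $\eta$ of $\Sigma$, the surface $S$ contains the normal graph of a positive function $u$ over a disk of fixed radius about $\pi(y)$, with bounded derivatives. Both $u$ and $0$ solve the minimal surface equation, so $u$ solves a linear uniformly elliptic equation with controlled coefficients. The Harnack inequality and Schauder estimates give $|\nabla u|\leq Cu$ at $\pi(y)$. Thus $\pi$ is a local diffeomorphism on this part of $S$, and $|(\log d)'|\leq C$ along any lift of a unit speed path in $\Sigma$.

Fix a diffeomorphism $\Sigma\cong\bS^2$, and let $\ell$ bound the $g$-lengths of all great semicircles. Suppose that $y\in S$ is within distance $\eta e^{-C\ell}$ of $\Sigma$, with strict inequality. Then each semicircle from $\pi(y)$ to its antipode lifts to a path in $S\cap\{d<\eta\}$ starting at $y$. The lifts vary continuously with the semicircle. Their endpoints lie in a discrete fiber of $\pi$, so they coincide. Hence $S$ contains a graph over all of $\Sigma$, which is impossible for a disk.
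\end{proof}

The next proposition is the main geometric step, and it is where the connectedness of the horizon enters.

\begin{proposition}\label{closest}
Suppose that $\partial N$ is connected, and let $t\geq0$. There is $\eps_0>0$ with the following property. Let $D\subset\Int N$ be a compact embedded minimal disk with $\partial D\cap K_t=\emptyset$ and $\eps:=\min_Dd<\eps_0$. Then $D\cap\{d=\eps\}$ lies in a single component of $D\cap\Int K_t$, and this component is simply connected.
\end{proposition}

\begin{proof}
Take $\eps_0<\eps_{t+1}$ so small that $\{d\leq\eps_0\}\subset\Int K_{t+1}$ and the level sets $\{d=\eps\}$, $0<\eps\leq\eps_0$, are smooth spheres parallel to $\partial N$.

By Lemma \ref{collar}\ref{hull}, a Jordan curve in $D\cap K_s$, $s\geq t$, bounds a disk in $D\cap K_s$. Therefore the components of $D\cap\Int K_t$ are simply connected. Choose $s\in(t,t+1)$ so that $D$ is transverse to $\partial K_s$. The components of $D\cap K_s$ are then properly embedded disks in the ball $K_s$.

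Suppose that two distinct components $\Gamma_1,\Gamma_2$ of $D\cap K_s$ contain points $y_1,y_2$ with $d(y_j)=\eps$. The connected set $\{d<\eps\}$ contains $K$ and misses $D$. Let $O_j$ be the component of $K_s\setminus\Gamma_j$ which does not contain it. The point $y_2$ lies in the closure of $\{d<\eps\}$ and not on $\Gamma_1$, so $y_2\notin\overline{O}_1$. Hence $\Gamma_2\cap\overline{O}_1=\emptyset$, and in the same way $\Gamma_1\cap\overline{O}_2=\emptyset$. It follows that $\overline{O}_1$ and $\overline{O}_2$ are disjoint.

Consider
\[
\Omega=K_s\setminus(\Int K\cup O_1\cup O_2).
\]
Its boundary consists of the minimal surfaces $\partial N$, $\Gamma_1$, $\Gamma_2$ and a strictly mean convex annulus in $\partial K_s$. The interior angles are less than $\pi$, and $\partial\Gamma_1$ is null-homotopic in $\Omega$. By Meeks--Yau \cite[Theorem 1]{MY}, $\partial\Gamma_1$ bounds an embedded disk $S$ of least area in $\Omega$, which either lies in $\partial\Omega$ or meets $\partial\Omega$ only along $\partial S$. In the first case $S=\Gamma_1$, and $S$ is stable because it minimizes area on one side. So in both cases $S$ is a stable minimal disk in $\Int N$. By Lemma \ref{stable}, it misses the sphere $\{d=\eps\}$.

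On the other hand, $S$ divides $K_s$ into two components. The connected sets $O_1$ and $O_2$ miss $S$ and meet $\partial K_s$ on opposite sides of $\partial S$, so they lie in different components. Since $y_j\in\overline{O}_j\setminus S$, so do $y_1$ and $y_2$. This is impossible, because the sphere $\{d=\eps\}\subset K_s$ joins them without meeting $S$.
\end{proof}

\section{Degree theory}\label{sec:degree}

In this section $g$ is a horizon-free metric on $\R^3$ and $R$ is large. Let $\cM$ be the space of $C^{2,\alpha}$ minimal embeddings of the closed disk in $\overline{B}_R$ with boundary on $\partial B_R$, modulo reparametrizations that fix the boundary pointwise. The following statement collects results of White \cite{White:space,White:degree,White:iso}, in the form given in \cite[Sections 2 and 3.1]{MR}.

\begin{theorem}\label{moduli}
The space $\cM$ is a Banach manifold, on which the disks locally have parametrizations varying continuously in $C^2$. Restriction to the boundary is a smooth proper Fredholm map $\Pi$ of index zero from $\cM$ to the space of $C^{2,\alpha}$ embeddings $\bS^1\to\partial B_R$. Each sufficiently small round circle in $\partial B_R$ bounds exactly one disk in $\cM$. This disk is nondegenerate, and its diameter tends to zero uniformly with that of the circle.
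\end{theorem}

We apply this to round circles, as in \cite{MR}. Parametrized circles cannot be chosen continuously over the sphere of directions, so we work over $\RP^2$ instead.

\begin{proposition}\label{family}
There are a compact $3$-manifold $X$, a continuous family $(D_x)_{x\in X}$ of admissible disks of radius $R$, and a continuous map $v:X\to\bS^2$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item The boundary of $X$ consists of two copies $X_+,X_-$ of $\RP^2$, and $v$ has mod $2$ degree one on each.
\item The disk $D_x$ separates $Rv(x)$ from $-Rv(x)$ in $\overline{B}_R$.
\item If $x\in X_\pm$, then $D_x\subset\{y:\pm y\cdot v(x)>R/2\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\xi\in\RP^2$, let $T_\xi$ be the rotation by $\pi$ about the line $\xi$, and put $v(\xi)=T_\xi e_3$. The only preimage of $e_3$ under $v$ is the line through $e_3$, which is a regular point. So $v$ has mod $2$ degree one. The curves
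\[
\gamma_{\xi,s}(\vartheta)=R\,T_\xi\big(\sqrt{1-s^2}\cos\vartheta,\sqrt{1-s^2}\sin\vartheta,s\big),\qquad|s|\leq s_0,
\]
define an embedding $\gamma$ of $\RP^2\times[-s_0,s_0]$ in the space of curves. Take $s_0<1$ close to $1$. For $|s|$ near $s_0$, Theorem \ref{moduli} shows that $\gamma_{\xi,s}$ is a regular value of $\Pi$ and bounds a unique disk, which lies near $\pm Rv(\xi)$.

By Smale's transversality theorem \cite[Theorems 3.1 and 3.3]{Smale}, we can make $\gamma$ transverse to $\Pi$ by an arbitrarily small $C^1$ perturbation which is trivial near $s=\pm s_0$. Let $X$ be the preimage of the perturbed family under $\Pi$. It is a $C^1$ three-manifold with boundary, and it is compact because $\Pi$ is proper. Set $v(x)=v(\xi)$ when $x$ lies over $(\xi,s)$. For a small perturbation the curves still separate $Rv$ from $-Rv$, and they have length at most $LR$.
\end{proof}

We need to choose points on these disks continuously. The next lemma is a version of a known selection principle (cf.\ \cite{Uspenskij}); we include its proof.

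\begin{lemma}\label{selection}
Let $E\to X$ be a locally trivial bundle of closed disks over a finite simplicial complex. Let $O\subset E$ be an open set whose fibers $O_x$ are all nonempty and contractible. Then $E$ has a continuous section with values in $O$.
\end{lemma}

\begin{proof}
We construct compact sets $Z_0\subset\dots\subset Z_n\subset O$, where $n=\dim X$. Let $Z_0$ be any compact subset of $O$ which meets every fiber. Given $Z_j$ and $x\in X$, trivialize $E$ near $x$. The fiber of $Z_j$ over $x$ has a compact neighborhood $G\subset O_x$, and $G$ contracts to a point inside some compact set $G'$ with $G\subset G'\subset O_x$. For a small compact neighborhood $F$ of $x$ we have
\[
Z_j|_F\subset F\times G\qquad\text{and}\qquad F\times G'\subset O.
\]
Cover $X$ by the interiors of finitely many such $F$, and let $Z_{j+1}$ be the union of the corresponding sets $F\times G'$.

Subdivide $X$ so that, at each of the $n$ stages, every simplex lies in one of the sets $F$. Choose a section over the vertices with values in $Z_0$. A section over the $j$-skeleton with values in $Z_j$ sends the boundary of a $(j+1)$-simplex into some $F\times G$, so it extends over the simplex with values in $F\times G'\subset Z_{j+1}$. The lemma follows by induction.
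\end{proof}

\begin{proposition}\label{disk}
Let $Q$ be a compact set with nonempty interior, and let $U\supset Q$ be an open set homeomorphic to $\R^3$. Let $p\notin U$, let $V$ be a $2$-plane tangent to $\R^3$ at $p$, and suppose that $U\cup\{p\}\subset B_{R/2}$. Assume the following:
\begin{itemize}
\item[$(*)$] if an admissible disk $D$ of radius $R$ meets $Q$ but not $\Int Q$, then $D\cap Q$ lies in a single component of $D\cap U$, and this component is simply connected.
\end{itemize}
Then there is an admissible disk $D$ of radius $R$ such that $p\in D$, $D\cap\Int Q=\emptyset$, and either $D\cap Q\neq\emptyset$ or $T_pD=V$.
\end{proposition}

\begin{proof}
Take the family from Proposition \ref{family}, and consider the closed sets
\begin{gather*}
W=\{x\in X:D_x\cap\Int Q=\emptyset\},\\
W_Q=\{x\in W:D_x\cap Q\neq\emptyset\},\qquad W_p=\{x\in W:p\in D_x\}.
\end{gather*}
Suppose that the conclusion fails. Then $W_Q\cap W_p=\emptyset$, and $T_pD_x\neq V$ for all $x\in W_p$.

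\smallskip
\emph{Step 1: choosing a point on each disk.} Let $\lambda$ be a linear function with kernel $V$, and put $H=\{y:|y-p|<\delta,\ \lambda(y-p)>0\}$. Since $W_p$ is compact, we can fix $\delta$ so small that $D_x\cap H$ is an open half-disk for every $x\in W_p$. Define $O_x\subset D_x$ by
\[
O_x=\begin{cases}
\text{the component of $D_x\cap U$ containing $D_x\cap Q$}&\text{if }x\in W_Q,\\
D_x\cap H&\text{if }x\in W_p,\\
D_x&\text{otherwise.}
\end{cases}
\]
Each $O_x$ is nonempty and contractible.

We check that $O=\{(x,y):y\in O_x\}$ is open in the disk bundle $\{(x,y):y\in D_x\}$. As $W_Q$ and $W_p$ are disjoint and closed, this is clear except over a point $x\in W_Q$. Given $y\in O_x$, choose a compact connected set $G\subset O_x$ whose interior contains $y$ and $D_x\cap Q$. Trivialize the bundle near $x$. For $x'$ near $x$, the copy of $G$ in $D_{x'}$ still lies in $U$ and contains $D_{x'}\cap Q$. So it lies in $O_{x'}$, whether or not $x'\in W_Q$. This proves that $O$ is open.

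Triangulating $X$ and applying Lemma \ref{selection}, we obtain a continuous map $f:X\to\R^3$ with $f(x)\in O_x$. In particular,
\begin{equation}\label{eq:section}
f(x)\in D_x\text{ for all }x,\qquad f(W_Q)\subset U,\qquad p\notin f(W).
\end{equation}

\smallskip
\emph{Step 2: comparing degrees.} Fix $q\in\Int Q$. Let $W_+$ be the set of $x\in W$ such that $q$ is on the same side of $D_x$ as $-Rv(x)$. This set is open and closed in $W$. By Proposition \ref{family}(c), we have $X_+\subset W_+$ and $X_-\cap W_+=\emptyset$.

Let $Y$ be the closure of $X\setminus W_+$. The set $W_+\setminus W_Q$ is open in $X$, so $Y\cap W_+\subset W_Q$. By \eqref{eq:section} and Tietze's theorem, the restriction of $f$ to $Y\cap W_+$ extends to a continuous map $Y\to U\cong\R^3$. Together with $f|_{W_+}$, this defines a continuous map $\Phi:X\to\R^3\setminus\{p\}$. Set
\[
\Psi=\frac{\Phi-p}{|\Phi-p|}:X\to\bS^2.
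\]
On $X_-$ the map $\Phi$ takes values in the contractible set $U$, so $\Psi|_{X_-}$ has degree zero. On $X_+$ we have $\Phi(x)\in D_x$, so $(\Phi-p)\cdot v>0$. Hence $\Psi|_{X_+}$ is homotopic to $v$ and has mod $2$ degree one. But the two degrees must agree mod $2$, since $\Psi$ extends over $X$. This contradiction completes the proof.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

We keep the notation of Section \ref{sec:horizon}. The following is a more precise form of Theorem \ref{main}.

\begin{proposition}\label{precise}
Suppose that $\partial N$ is nonempty and connected, and let $p\in\Int N$. There is $\eps_0>0$ so that, for each $\eps\in(0,\eps_0)$, there is a properly embedded minimal plane $P\subset\Int N$ with $p\in P$ and $\dist(P,\partial N)\geq\eps$.

If the end is asymptotically flat and $V\subset T_pN$ is a $2$-plane, we can also arrange that $\dist(P,\partial N)=\eps$ or $T_pP=V$.
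\end{proposition}

\begin{proof}
Choose $t$ with $p\notin K_t$, and let $\eps_0$ be the number from the proof of Proposition \ref{closest}. For $\eps<\eps_0$, put
\[
U=\Int K_t,\qquad Q=\{d\leq\eps\},\qquad\text{so that }\Int Q=\{d<\eps\}.
\]
Choose $t'$ with $K_{t'}\subset\Int Q$, and work with the horizon-free metric $g_{t'}$ of Lemma \ref{fill}. An admissible disk which misses $\Int Q$ is a $g$-minimal disk in $\Int N$. So $(*)$ holds for all large $R$, by Proposition \ref{closest}.

Apply Proposition \ref{disk} with $R=R_i\to\infty$, and pass to a limit of the resulting disks $D_i$ by Proposition \ref{compactness}. The limit contains $p$ and misses $\Int Q$. Its component $P$ through $p$ is a properly embedded $g$-minimal plane on which $d\geq\eps$.

In the asymptotically flat case $P$ is the whole limit, by Lemma \ref{connected}. After passing to a subsequence, either every $D_i$ meets $Q$ or every $D_i$ is tangent to $V$ at $p$. Both conditions pass to the limit.
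\end{proof}

A properly embedded plane in $N$ at positive distance from $\partial N$ is complete and is properly embedded in $M$.

\begin{proof}[Proof of Theorem \ref{main}]
Consider the properly embedded minimal planes in $\Int N$ through $p$ which lie at positive distance from the horizon. If every $V\subset T_pN$ is tangent to one of them, there are uncountably many. By \cite{MR}, this is the case when the horizon is empty. Otherwise the horizon is nonempty and some $V$ is tangent to none of them. For this $V$, Proposition \ref{precise} gives a plane through $p$ at distance exactly $\eps$ from the horizon for every $\eps\in(0,\eps_0)$. Again there are uncountably many.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
If $\partial N=\emptyset$, then (i) is the theorem of \cite{CK}. So assume that $\partial N\neq\emptyset$.

For (i), use the horizon-free metric $g_0$, and let $Q=\overline{B}_a$ with $K_0\subset B_a$. Let $\rho$ be given by Lemma \ref{connected}, and put $U=B_\rho$. For any admissible disk $D$ of radius $R>\rho$, the components of $D\cap U$ are simply connected, by \eqref{eq:convex}. So $(*)$ holds. For $p\notin B_\rho$, Propositions \ref{disk} and \ref{compactness} give a properly embedded minimal plane through $p$ which misses $B_a$. It is therefore $g$-minimal and lies in $\Int N$.

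For (ii), choose $t$ with $K_t\subset\{d<\eps\}$, and use the metric $g_t$. Take $R$ so large that $\{d\leq\eps\}\subset B_{R/2}$, and let $X$ be as in Proposition \ref{family}. Since $\RP^2$ does not bound a compact $3$-manifold, some path in $X$ joins $X_+$ to $X_-$. By Proposition \ref{family}(b) and (c), a fixed point of $K$ changes sides along this path, so it lies on one of the disks. Thus the continuous function $x\mapsto\min_{D_x}d$ is greater than $\eps$ at the start of the path and vanishes somewhere on it. Hence it takes the value $\eps$.

We obtain admissible disks $D_i$ of radius $R_i\to\infty$ with $\min_{D_i}d=\eps$. Their limit from Proposition \ref{compactness} lies in $\{d\geq\eps\}$ and meets the compact set $\{d=\eps\}$. A component which meets this set is the required plane.
\end{proof}

\section{Remarks on the hypotheses}\label{sec:remarks}

Asymptotic flatness was used only through Lemma \ref{connected} and the results quoted for an empty horizon. The existence statement therefore extends to all conical ends with spherical link.

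\begin{theorem}\label{conical}
Let $(N,g)$ be a complete $3$-manifold with compact minimal boundary which satisfies \ref{E1} and \ref{E2}. Suppose that its end is asymptotic to the cone over an arbitrary smooth metric on $\bS^2$. If $\partial N$ is empty or connected, then every point of $\Int N$ lies on a complete properly embedded minimal plane contained in $\Int N$.
\end{theorem}

\begin{proof}
If $\partial N\neq\emptyset$, this is the first part of Proposition \ref{precise}. If $\partial N=\emptyset$, then $g$ is horizon-free. As in the proof of Theorem \ref{general}(ii), a given point $p\in B_{R/2}$ changes sides along a path from $X_+$ to $X_-$, so it lies on an admissible disk of radius $R$. Now apply Proposition \ref{compactness}.
\end{proof}

Next we show that Theorem \ref{main} cannot be extended to points on or behind the horizon. In particular, the theorem of \cite{CK} becomes false for general topology if its hypothesis on closed minimal surfaces is simply dropped.

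\begin{proposition}\label{example}
There is an asymptotically flat $3$-manifold $M$, with one end and no boundary, whose horizon is connected and has the following properties. The set $M\setminus\Int N$ has nonempty interior, and the union of all properly immersed minimal planes in $M$ is exactly $\Int N$.
\end{proposition}

\begin{proof}
Let $w$ be a smooth even function on $\R$ with $w=1$ on $[-1,1]$, $w'>0$ on $(1,\infty)$, and $w'=1$ near $+\infty$. Give $\R\times\bS^2$ the metric $ds^2+w(s)^2g_{\bS^2}$, and let $M$ be its quotient by $(s,\omega)\mapsto(-s,-\omega)$. The end of $M$ is flat. By the maximum principle, the exterior region is $\{s\geq1\}$. Theorem \ref{main} shows that minimal planes cover its interior.

A properly immersed minimal plane in $M$ lifts to one in $\R\times\bS^2$. A plane has one end, so we can choose the lift on which $s\to+\infty$ at infinity. Then $s$ attains a minimum $s_0$ on it. If $s_0\leq1$, then $w'(s_0)\leq0$, so the mean curvature vector of $\{s=s_0\}$ vanishes or points into $\{s\geq s_0\}$. By the strong maximum principle the plane lies in this sphere, contradicting properness. Hence $s>1$ on the plane.
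\end{proof}

Finally, suppose that the horizon is disconnected. Lemmas \ref{collar}, \ref{fill} and \ref{stable} still apply. However, a disk may be at distance $\eps$ from two components of the horizon at once, and then it has no distinguished piece near the horizon. In Step 1 of Proposition \ref{disk}, the chosen point would have to travel along the disk from one component to the other, and it might wrap around $p$ in doing so. We do not know whether every point outside a disconnected horizon lies on a properly embedded minimal plane. Theorem \ref{general}(i) leaves this open only in a bounded region.

\end{document}
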